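\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\pt}{\partial}
\newcommand{\db}{\overline\partial}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\we}{\wedge}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\RP}{R^{n-p}f_*\Omega^p_{\cX/S}(\cK_{\cX/S}^{\otimes m})}
\newtheorem{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}

\title[Closed forms and curvature of direct images]
{Closed forms and the curvature of\\ $\RP$}
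\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Schumacher's formula for the curvature of $\RP$,
where $f:\cX\to S$ is a family of canonically polarized manifolds. The
horizontal Lie derivatives of a harmonic form are closed under the Chern
connection, and a shifted Laplacian commutes with this connection. On each
eigenspace the problem reduces to one scalar equation, which yields both
resolvent terms and the spectral gap. The same argument gives the formula
for $R^pf_*\Lambda^p\cT_{\cX/S}$. The base may be singular.
\end{abstract}

\maketitle

\section{Introduction}

Let $f:\cX\to S$ be a holomorphic family of connected, canonically polarized
manifolds of dimension $n$ over a reduced complex space. Each fiber $\cX_s$
carries a unique K\"ahler-Einstein metric of Ricci curvature $-1$
\cite{au,yau}, with volume element $g\,dV$. If $\RP$ is locally free, the
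$L^2$ product of harmonic forms makes it a hermitian vector bundle.
Schumacher \cite{sch} computed its curvature. His formula extends those for
the Weil-Petersson metric due to Tromba \cite{tr} and Wolpert \cite{wo} for
curves, and to Siu \cite{siu} and Schumacher \cite{sch93} in higher
dimensions. Formulas of this kind underlie the differential geometric
approach to the hyperbolicity of moduli spaces \cite{sch,ty}. The purpose of
this article is to simplify the proof.

Write $A_i$ for the harmonic Kodaira-Spencer form of a tangent vector
$\pt/\pt s^i$, and $A_{\bar\imath}$ for its conjugate. A tensor
$A=A^\alpha_{\bar\beta}\pt_\alpha dz^{\bar\beta}$ and its conjugate act on
differential forms by
$$
A\cup\psi=A^\alpha_{\bar\beta}\,dz^{\bar\beta}\we\iota_{\pt_\alpha}\psi,
\qquad
\bar A\cup\psi=\overline{A^\alpha_{\bar\beta}}\,
dz^{\beta}\we\iota_{\pt_{\bar\alpha}}\psi,
$$
where $\iota$ is contraction. On a fiber, $\Box$ is the $\db$-Laplacian, $H$
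the harmonic projection, a dot the pointwise product and $\la\ ,\ \ra$ the
$L^2$ product. Cohomology classes are identified with their harmonic
representatives.

\begin{maintheorem}[Schumacher]\label{mt1}
Let $m>0$, and let $\RP$ be locally free with local frame $\{\psi^k\}$. Its
curvature tensor is
\begin{align*}
R_{i\bar\jmath}^{\phantom{i\bar\jmath}\bar\ell k}(s)
={}& m\int_{\cX_s}(\Box+1)^{-1}(A_i\cdot A_{\bar\jmath})\,
      (\psi^k\cdot\overline{\psi^\ell})\,g\,dV\\
&+m\,\big\la(\Box+m)^{-1}(A_i\cup\psi^k),\,A_j\cup\psi^\ell\big\ra\\
&+m\,\big\la(\Box-m)^{-1}(A_{\bar\jmath}\cup\psi^k),\,
      A_{\bar\imath}\cup\psi^\ell\big\ra .
\end{align*}
All non-zero eigenvalues of $\Box$ that occur in $A_{\bar\jmath}\cup\psi^k$
exceed $m$. Hence the last term is defined, and the only contribution that
can be negative is
$-\la H(A_{\bar\jmath}\cup\psi^k),H(A_{\bar\imath}\cup\psi^\ell)\ra$.
\end{maintheorem}

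In \cite{sch} the last term is written by means of
$A_i\cup\psi^{\bar\ell}$, the conjugate of $A_{\bar\imath}\cup\psi^\ell$.
The dual statement is as follows. In it, $A\we$ and $\bar A\we$ are the
operators that correspond to $A\cup$ and $\bar A\cup$ under the isometries
$\Lambda^r\cT_{\cX_s}\cong\Omega^{n-r}_{\cX_s}(\cK_{\cX_s}^{-1})$. Up to
sign they are the exterior product with $A$ and the contraction with $\bar A$.

\begin{maintheorem}[Schumacher]\label{mt2}
Let $R^{n-p}f_*\Omega^p_{\cX/S}(\cK_{\cX/S})$ be locally free. In a local
frame $\{\nu_k\}$, its dual $R^pf_*\Lambda^p\cT_{\cX/S}$ has curvature
\begin{align*}
R_{i\bar\jmath k\bar\ell}(s)
={}& -\int_{\cX_s}(\Box+1)^{-1}(A_i\cdot A_{\bar\jmath})\,
      (\nu_k\cdot\overline{\nu_\ell})\,g\,dV\\
&-\big\la(\Box+1)^{-1}(A_{\bar\jmath}\we\nu_k),\,
      A_{\bar\imath}\we\nu_\ell\big\ra\\
&-\big\la(\Box-1)^{-1}(A_i\we\nu_k),\,A_j\we\nu_\ell\big\ra .
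\end{align*}
The only contribution that can be positive is
$\la H(A_i\we\nu_k),H(A_j\we\nu_\ell)\ra$.
\end{maintheorem}

The original proof splits the two horizontal Lie derivatives of $\psi$ by
type. It establishes six differential identities for the pieces by tensor
calculus, and then makes two separate computations with Green's operators.
Naumann \cite{na} carried this method over to relatively positive line
bundles. Wang \cite{wa} and Choi and Schumacher \cite{cs} treated vector
bundles and other bidegrees. The lightest earlier proof known to us is that
of Berndtsson, P\u aun and Wang \cite{bpw}, which builds on Berndtsson's work
for $p=n$ \cite{be09,be11}. It constructs special ``vertical''
representatives on the total space and analyzes four families of forms
derived from them. The resolvents then come from \cite[Proposition~2.4]{bpw},
which requires two orthogonality conditions and is proved by moving a
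spectral parameter from $0$ to $1$.

We use a single equation. Let $D$ be the Chern connection of
$\cK_{\cX/S}^{\otimes m}$. Each of the two Lie derivatives $w$ satisfies
$Dw=0$ on the fibers. This equation can be diagonalized, because
$$
T=\Box-m\cdot(\text{holomorphic degree}-p)
$$
commutes with $D$. A $T$-eigencomponent of $w$ with eigenvalue $\mu$ has two
types, $u_0$ and $u_{\pm1}$, and the equality $\|Du_0\|=\|Du_{\pm1}\|$ reads
$$
\mu\,\|u_0\|^2=(\mu\pm m)\,\|u_{\pm1}\|^2 .
$$
Both resolvent terms and the spectral gap can be read off from this. We need
no vertical representatives, no equations for $\pt^*$ or $\db^*$ of the Lie
derivatives, no orthogonality conditions for them in the spectral step, and
no formula for the bracket of the horizontal lifts. The sign of $m$ plays no
role, so the two Main Theorems are proved together.

This use of $T$ is our contribution, and the remaining ingredients are known.
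Horizontal lifts, Lemma~\ref{le:hol}, the second variation \eqref{eq:second}
and the results of Section~\ref{se:ke} are in \cite{siu,sch93,sch}. We
handle Lie derivatives by Cartan's formula as in \cite{wa}. The link between
harmonic, closed and primitive $n$-forms is \cite[Lemma~2.3]{bpw}, and our
Proposition~\ref{pr:res} is a variant of \cite[Proposition~2.4]{bpw} with a
different proof. Commutation rules like the one for $T$ are familiar on
Sasakian manifolds \cite{ru} and for twisted K\"ahler superalgebras
\cite{le}. Everything we need from these papers is proved below. We quote
only classical Hodge theory, the existence of the K\"ahler-Einstein metrics,
and the theorems on direct images stated in Section~\ref{ss:dir}.

\section{Fiber integrals and Lie derivatives}\label{se:lie}

Fix an integer $m\ne0$, and put $q=n-p$ and $\cL=\cK_{\cX/S}^{\otimes m}$.
Singular base spaces are postponed to Section~\ref{ss:sing}. A smooth base
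may be restricted to a curve in a given direction, so in
Sections~\ref{ss:lie} and~\ref{se:ke} we let $S$ be a disk with coordinate
$s$.

\subsection{Lie derivatives along horizontal lifts}\label{ss:lie}
We use holomorphic coordinates $t=(z^1,\dots,z^n,s)$ on $\cX$. Greek indices
refer to $z$, and the indices $I,J$ run over all of $t$. The
K\"ahler-Einstein metrics $g_{\alpha\bar\beta}$ are smooth in $s$ by the
implicit function theorem. With $g=\det(g_{\alpha\bar\beta})$ put
\begin{equation}\label{eq:ke}
g_{I\bar J}=\pt_I\pt_{\bar J}\log g,\qquad
\omega=\ii\,g_{I\bar J}\,dt^I\we dt^{\bar J}.
\end{equation}
The K\"ahler-Einstein equation says that this notation is consistent: $\omega$
restricts to the K\"ahler form of each fiber. The metric $g^{-m}$ on $\cL$ has
Chern connection $D=\pt+\db$, with
$$
D^2=\Theta\we{},\qquad \Theta=-\ii\,m\,\omega .
$$
The horizontal lift of $\pt_s$ is the vector field
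$$
v=\pt_s+a^\alpha\pt_\alpha,\qquad
a^\alpha=-g^{\bar\beta\alpha}g_{s\bar\beta},
$$
which is $\omega$-orthogonal to the fibers. Thus
\begin{equation}\label{eq:hor}
\iota_v\Theta=m\varphi\,d\bar s,\quad
\iota_{\bar v}\Theta=-m\varphi\,ds,\qquad
\varphi:=g_{s\bar s}-g^{\bar\beta\alpha}g_{s\bar\beta}g_{\alpha\bar s}.
\end{equation}
The tensor $A=\db v|_{\cX_s}$ has components
$A^\alpha_{\bar\beta}=\pt_{\bar\beta}a^\alpha$ and represents the
Kodaira-Spencer class of $\pt_s$.

A \emph{relative form} is an $\cL$-valued form on $\cX$ taken modulo $ds$ and
$d\bar s$, that is, a smooth family of forms on the fibers. For a relative
$n$-form $u$, let $u_j$ be its component of type $(p+j,q-j)$. On such forms
we have the indefinite hermitian pairing
$$
Q(u,w)=(-1)^q(\ii)^{n^2}\int_{\cX_s}u\we\bar w\,g^{-m},
$$
for which different types are orthogonal. For a complex vector field $\xi$
put $L_\xi=D\iota_\xi+\iota_\xi D$.

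\begin{lemma}\label{le:lie}
The operators $L_v$ and $L_{\bar v}$ act on relative forms, where they
satisfy
\begin{gather}
DL_v=L_vD,\qquad DL_{\bar v}=L_{\bar v}D,\label{eq:comm}\\
L_vL_{\bar v}-L_{\bar v}L_v=L_{[v,\bar v]}+m\varphi,\label{eq:bracket}\\
\pt_sQ(u,w)=Q(L_vu,w)+Q(u,L_{\bar v}w).\label{eq:leib}
\end{gather}
The last equation also holds with $\bar s,\bar v,v$ in place of
$s,v,\bar v$. For $u$ of type $(p,q)$,
\begin{equation}\label{eq:types}
L_vu=(L_vu)_0+A\cup u,\qquad L_{\bar v}u=(L_{\bar v}u)_0+\bar A\cup u .
\end{equation}
\end{lemma}

\begin{proof}
In a local frame $D=d+\theta$, so $L_\xi=\Lie_\xi+\theta(\xi)$, where $\Lie$
is the ordinary Lie derivative. Both $\Lie_v$ and $\Lie_{\bar v}$ annihilate
$ds$ and $d\bar s$, which gives the first assertion. We have
$$
DL_\xi-L_\xi D=D^2\iota_\xi-\iota_\xi D^2=-(\iota_\xi\Theta)\we{},
$$
so \eqref{eq:comm} follows from \eqref{eq:hor}. Equation \eqref{eq:bracket}
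follows from
$$
v\,\theta(\bar v)-\bar v\,\theta(v)-\theta([v,\bar v])
=\Theta(v,\bar v)=m\varphi .
$$
For a function $e$ supported in a chart,
$\Lie_v(e\,dV)=(\pt_se+\pt_\alpha(a^\alpha e))\,dV$ on the fibers, and the
second summand has integral zero. By a partition of unity,
$\pt_s\int_{\cX_s}=\int_{\cX_s}\Lie_v$. Since $D$ is a metric connection,
Leibniz' rule gives \eqref{eq:leib}, and conjugation gives its companion.
Finally $\Lie_vdz^{\bar\beta}=0$, and on the fibers
$\Lie_vdz^\alpha=\pt_\gamma a^\alpha\,dz^\gamma+
A^\alpha_{\bar\beta}\,dz^{\bar\beta}$. These equations and their conjugates
give \eqref{eq:types}.
\end{proof}

\subsection{Sections of the direct image}\label{ss:dir}
Put $\cE=\Omega^p_{\cX/S}(\cL)$ and $\cE_s=\cE|_{\cX_s}$. Over any reduced
base, Grauert's theorems \cite[Chapter~III]{bs} say the following about the
maps $\beta^r_s:R^rf_*\cE\otimes\C(s)\to H^r(\cX_s,\cE_s)$.
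\begin{itemize}
\item[(G1)] If $H^{q+1}(\cX_s,\cE_s)=0$ for all $s$, the maps $\beta^q_s$ are
bijective.
\item[(G2)] If $\dim H^q(\cX_s,\cE_s)$ is locally constant, then $R^qf_*\cE$
is locally free and the maps $\beta^q_s$ and $\beta^{q-1}_s$ are bijective.
\end{itemize}
From now on we assume that this dimension is locally constant. Over a smooth
base, the fiberwise Green's operator $G$ on $(p,q)$-forms then takes smooth
families to smooth families \cite{ks}.

\begin{lemma}\label{le:hol}
Let $S$ be a disk. The harmonic representatives of a holomorphic section of
$R^qf_*\cE$ form a relative form $\psi$, and $(L_{\bar v}\psi)_0$ is
$\db$-exact on each fiber.
\end{lemma}

\begin{proof}
The section is represented by a $\db$-closed $\cE$-valued $(0,q)$-form. Lift
it to an $\cL$-valued $(p,q)$-form $\Phi$ on $\cX$. Then $\db\Phi$ is
divisible by $ds$. Extend the relative form $-\db^*G\Phi$ to a $(p,q-1)$-form
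$\chi$ on $\cX$. Then $\Psi=\Phi+\db\chi$ restricts to the harmonic
representatives. The $(p,q)$-component of $L_{\bar v}\Psi$ is
$\db\iota_{\bar v}\Psi+\iota_{\bar v}\db\Phi$, and the second summand is
divisible by $ds$.
\end{proof}

\section{Closed forms and the resolvent}\label{se:res}

In this section all forms are $\cL$-valued forms on a single fiber $X$, and
\emph{closed} means $D$-closed. We use three standard identities
\cite[Chapters~VI and~VII]{de}. The first is $\db^*=-{*}\pt{*}$. The second
is the Bochner-Kodaira-Nakano identity
\begin{equation}\label{eq:bkn}
\Box=\Box_\pt+m(p'+q'-n)\quad\text{on $(p',q')$-forms.}
\end{equation}
The third concerns $n$-forms $u$ that are primitive, i.e.\ satisfy
$\omega\we u=0$. If such a form has type $(p',q')$, then
$*u=(-1)^{n(n+1)/2}(\ii)^{p'-q'}u$. In particular
\begin{equation}\label{eq:hr}
Q(u,w)=\sum_j(-1)^j\la u_j,w_j\ra\quad\text{for primitive $n$-forms $u,w$.}
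\end{equation}

\begin{lemma}\label{le:closed}
Let $u$ be an $n$-form.
\begin{itemize}
\item[(i)] If $u$ is harmonic, it is closed.
\item[(ii)] If $u$ is closed, all $u_j$ are primitive, and $Q(D\eta,u)=0$ for
every $(n-1)$-form $\eta$.
\item[(iii)] If $u$ is primitive and of pure type, then
$\la\Box u,u\ra=\|Du\|^2$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) In degree $n$ we have $\Box=\Box_\pt$. (ii) The first claim follows from
$0=D^2u=-\ii\,m\,\omega\we u$, and the second from Stokes' theorem. (iii)
Since $*u$ is a unimodular multiple of $u$, we have $\|\db^*u\|=\|\pt u\|$.
\end{proof}

\begin{lemma}\label{le:T}
The operator $T$ defined on $(p',q')$-forms by
\begin{equation}\label{eq:T}
T=\Box-m(p'-p)=\Box_\pt+m(q'-q)
\end{equation}
commutes with $D$.
\end{lemma}

\begin{proof}
The two expressions agree by \eqref{eq:bkn}. The first commutes with $\db$,
and the second with $\pt$.
\end{proof}

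\begin{proposition}\label{pr:res}
Let $\ep=\pm1$, and let $w=w_0+w_\ep$ be a closed $n$-form. Then every
non-zero eigenvalue of $\Box$ that occurs in $w_\ep$ exceeds $\ep m$, and
\begin{equation}\label{eq:res}
Q(w,w)=\|Hw_0\|^2+\ep m\,\big\la(\Box-\ep m)^{-1}w_\ep,\,w_\ep\big\ra .
\end{equation}
\end{proposition}

\begin{proof}
Expand $w$ in eigenforms of the self-adjoint elliptic operator $T$. Let
$u=u_0+u_\ep$ be the component with eigenvalue $\mu$. By \eqref{eq:T},
$$
\Box u_0=\mu u_0,\qquad \Box u_\ep=\lambda u_\ep,\qquad \lambda=\mu+\ep m .
$$
As $T$ commutes with $D$ and hence with $D^*$, its eigenprojections commute
with $D$. So $u$ is closed, that is, $Du_0=-Du_\ep$. Taking norms and using
Lemma~\ref{le:closed} gives
\begin{equation}\label{eq:key}
\mu\,\|u_0\|^2=\lambda\,\|u_\ep\|^2 .
\end{equation}
If $u_\ep\ne0$ and $\lambda\ne0$, the right-hand side is positive. Then
$\mu>0$, which is the first assertion. In particular, for $\mu=0$ we have
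$u_\ep=0$ and $u=Hw_0$. For $\mu\neq0$, equation \eqref{eq:key} gives
$$
\|u_0\|^2-\|u_\ep\|^2=\frac{\ep m}{\lambda-\ep m}\,\|u_\ep\|^2 .
$$
Now sum over $\mu$ and use $Q(w,w)=\|w_0\|^2-\|w_\ep\|^2$, which holds by
\eqref{eq:hr}.
\end{proof}

\section{The K\"ahler-Einstein equation and positivity of $\cK_{\cX/S}$}
\label{se:ke}

\begin{proposition}\label{pr:ke}
On each fiber, $A$ is harmonic and $(\Box+1)\varphi=|A|^2$.
\end{proposition}

\begin{proof}
Center the coordinates at a point $x\in\cX$. A linear change of the
$z^\beta$, allowed to involve $s$, makes
$g_{\alpha\bar\beta}=\delta_{\alpha\beta}$ and $g_{s\bar\beta}=0$ at $x$.
Replacing $z^\beta$ by $z^\beta+\frac12\pt_Ig_{J\bar\beta}(x)\,t^It^J$ then
makes all $\pt_Ig_{J\bar\beta}$ vanish at $x$. In particular all first
derivatives of $g_{\alpha\bar\beta}$ vanish there. So \eqref{eq:ke} gives, at
$x$,
$$
g_{I\bar J}=\pt_I\pt_{\bar J}\log\det(g_{\alpha\bar\beta})
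=\sum_\gamma\pt_I\pt_{\bar J}\,g_{\gamma\bar\gamma}
=\sum_\gamma\pt_\gamma\pt_{\bar\gamma}\,g_{I\bar J}.
$$
Also $A^\alpha_{\bar\gamma}=-\pt_{\bar\gamma}g_{s\bar\alpha}$ at $x$. The two
cases $(I,J)=(s,\alpha)$ and $(I,J)=(s,s)$ yield
\begin{gather*}
(\db^*A)^\alpha=-\sum_\gamma\pt_\gamma\pt_{\bar\gamma}a^\alpha
=\sum_\gamma\pt_\gamma\pt_{\bar\gamma}g_{s\bar\alpha}=g_{s\bar\alpha}=0,\\
-\Box\varphi=\sum_\gamma\pt_\gamma\pt_{\bar\gamma}g_{s\bar s}
-\sum_{\beta,\gamma}|\pt_{\bar\gamma}g_{s\bar\beta}|^2=\varphi-|A|^2 .
\qedhere
\end{gather*}
\end{proof}

At a minimum of $\varphi$ on a fiber we have $\Box\varphi\le0$, so
$\varphi\ge0$ everywhere. If $\varphi$ has a zero on a fiber, the strong
minimum principle forces $\varphi\equiv0$, and hence $A=0$, on that fiber.
This recovers the positivity theorem of \cite{sch}.

\begin{corollary}\label{co:pos}
The function $\varphi=(\Box+1)^{-1}|A|^2$ is non-negative, and it is strictly
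positive on every fiber where $A\ne0$. Thus $\cK_{\cX/S}$ is semi-positive,
and strictly positive along such fibers.
\end{corollary}

\section{The curvature theorem and its consequences}

Both Main Theorems are cases of the following statement.

\begin{theorem}\label{th}
Let $S$ be reduced, let $m\ne0$, and let $\dim H^q(\cX_s,\cE_s)$ be locally
constant. Let $A$ be the harmonic Kodaira-Spencer form of a tangent vector at
$s$, and let $\psi$ be a harmonic $\cL$-valued $(p,q)$-form on $\cX_s$. Then
the curvature of $R^qf_*\cE$ satisfies
\begin{equation}\label{eq:curv}
\begin{aligned}
R(A,\bar A,\psi,\bar\psi)
={}&m\int_{\cX_s}(\Box+1)^{-1}(|A|^2)\,|\psi|^2\,g\,dV\\
&+m\,\big\la(\Box+m)^{-1}(A\cup\psi),\,A\cup\psi\big\ra\\
&+m\,\big\la(\Box-m)^{-1}(\bar A\cup\psi),\,\bar A\cup\psi\big\ra .
\end{aligned}
\end{equation}
The non-zero eigenvalues of $\Box$ occurring in $A\cup\psi$ exceed $-m$, and
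those occurring in $\bar A\cup\psi$ exceed $m$.
\end{theorem}

\begin{proof}[Proof of the Main Theorems]
For $m>0$ the Kodaira-Nakano vanishing theorem gives
$H^{q+1}(\cX_s,\cE_s)=0$. By (G1), local freeness of $R^qf_*\cE$ implies the
hypothesis of Theorem~\ref{th}. Polarizing \eqref{eq:curv} in $A$ and in
$\psi$ gives the formula of Main Theorem~\ref{mt1}. The assertion about signs
follows from Corollary~\ref{co:pos} and the eigenvalue bound.

In Main Theorem~\ref{mt2}, the dimension of
$H^p(\cX_s,\Lambda^p\cT_{\cX_s})$ is locally constant by the preceding
argument and Serre duality. Since
$\Lambda^p\cT_{\cX/S}=\Omega^{n-p}_{\cX/S}(\cK_{\cX/S}^{-1})$, we may apply
Theorem~\ref{th} with $m=-1$ and with $n-p$ in place of $p$.
\end{proof}

For $p=n$ and $m>0$ the third term is absent and the second is Nakano
semi-positive. If the family is effectively parameterized, the hermitian
matrix $\big((\Box+1)^{-1}(A_i\cdot A_{\bar\jmath})\big)$ is positive definite
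at every point by Corollary~\ref{co:pos}. Then $f_*\cK_{\cX/S}^{\otimes(m+1)}$
is Nakano positive, as in \cite{be09,sch}. The heat kernel estimates and the
applications to hyperbolicity in \cite{sch} are separate matters, and we do
not revisit them.

\section{Proof of the curvature formula}

\subsection{Smooth base}\label{ss:smooth}
Let $S$ be a disk, and compute at $s=0$. Extend $\psi$ to a holomorphic
section. After subtracting $s$ times a suitable section, we may assume that
\begin{equation}\label{eq:normal}
\pt_s\la\psi,\psi'\ra|_{s=0}=0\quad\text{for all holomorphic sections $\psi'$.}
\end{equation}
Then $R(A,\bar A,\psi,\bar\psi)=-\pt_{\bar s}\pt_s\la\psi,\psi\ra|_{s=0}$.

By Lemma~\ref{le:closed} and \eqref{eq:hr}, the forms $\psi$ and $\psi'$ are
closed on the fibers and $\la\psi,\psi'\ra=Q(\psi,\psi')$. By
\eqref{eq:comm}, \emph{the forms $L_v\psi$ and $L_{\bar v}\psi$ are closed as
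well}. Lemma~\ref{le:hol} gives $(L_{\bar v}\psi)_0=\db\eta$. Comparing types
and using Lemma~\ref{le:closed}(ii), we get for all $s$
\begin{equation}\label{eq:first1}
Q(L_{\bar v}\psi,\psi')=Q(D\eta,\psi')=0 .
\end{equation}
The same holds with $\psi$ and $\psi'$ interchanged, so \eqref{eq:leib}
becomes
\begin{equation}\label{eq:first2}
\pt_s\la\psi,\psi'\ra=Q(L_v\psi,\psi').
\end{equation}
By \eqref{eq:hr} and \eqref{eq:normal}, these two equations show that
$H(L_{\bar v}\psi)_0=H(L_v\psi)_0=0$ at $s=0$.

Now take $\psi'=\psi$. Differentiate \eqref{eq:first1} with respect to $s$
and \eqref{eq:first2} with respect to $\bar s$, and subtract:
\begin{equation}\label{eq:second}
-\pt_{\bar s}\pt_s\la\psi,\psi\ra
=Q\big([L_v,L_{\bar v}]\psi,\psi\big)-Q(L_v\psi,L_v\psi)
+Q(L_{\bar v}\psi,L_{\bar v}\psi).
\end{equation}
The vector field $[v,\bar v]$ is tangent to the fibers and $\psi$ is closed.
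Hence $L_{[v,\bar v]}\psi=D\iota_{[v,\bar v]}\psi$, which is $Q$-orthogonal to
$\psi$. By \eqref{eq:bracket}, the first term of \eqref{eq:second} is
$$
Q\big([L_v,L_{\bar v}]\psi,\psi\big)=m\int_{\cX_0}\varphi\,|\psi|^2\,g\,dV .
$$
In view of \eqref{eq:types}, Proposition~\ref{pr:res} applies to $L_v\psi$
with $\ep=-1$ and to $L_{\bar v}\psi$ with $\ep=1$. It gives the eigenvalue
bounds together with
\begin{align*}
-Q(L_v\psi,L_v\psi)&=m\,\big\la(\Box+m)^{-1}(A\cup\psi),\,A\cup\psi\big\ra,\\
Q(L_{\bar v}\psi,L_{\bar v}\psi)
&=m\,\big\la(\Box-m)^{-1}(\bar A\cup\psi),\,\bar A\cup\psi\big\ra .
\end{align*}
By Proposition~\ref{pr:ke}, $A$ is the harmonic Kodaira-Spencer form and
$\varphi=(\Box+1)^{-1}|A|^2$. This proves Theorem~\ref{th} at all smooth
points of $S$.\qed

\medskip

The K\"ahler-Einstein equation entered only in the last step. With $\varphi$
left in the first term, the argument applies to any hermitian line bundle
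whose curvature is positive, or negative, along the fibers. It therefore also
proves the formula of \cite{na,bpw}.

\subsection{Singular base}\label{ss:sing}
As in \cite{sch}, a Zariski tangent vector is viewed as a map from the double
point $(0,\C[s]/(s^2))$ to $S$, and the curvature in this direction is
computed on the induced family. We check that the proof above is valid there.

The induced family is glued from charts $(z,s)$. Its smooth forms are the
smooth forms on the charts, modulo $s^2$, $\bar s^2$ and their differentials.
Relative forms are thus modules over
$$
B=\C[s,\bar s]/(s^2,\bar s^2),
$$
and fiber integrals take values in $B$. A section of a direct image gives a
Dolbeault form on this family by means of a \v Cech cocycle and a partition
of unity. Let $X$ be the central fiber and $\fb=(s,\bar s)$, so that
$\fb^3=0$. If $\cA$ is the module of relative forms of some type, then
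$\fb^k\cA/\fb^{k+1}\cA=\cA(X)\otimes\fb^k/\fb^{k+1}$. So an element of
$\fb^k\cA$ has \emph{leading coefficients}, which are forms on $X$.

\begin{lemma}\label{le:jet}
The K\"ahler-Einstein metric of $X$ extends uniquely to a solution of the
K\"ahler-Einstein equation over $B$. Each holomorphic section of $R^qf_*\cE$
has a unique $\db$-closed representative $\psi$ over $B$ with $\db^*\psi=0$.
It satisfies $\omega\we\psi=0$ and $D\psi=0$ as a relative form.
\end{lemma}

\begin{proof}
The equation $\log\det(\pt_\alpha\pt_{\bar\beta}\log g)-\log g=0$ for $\log g$
has the bijective linearization $-(\Box+1)$ on $X$. It is therefore uniquely
solvable modulo $\fb^2$, and then modulo $\fb^3$. The solution is real by
uniqueness. In a chart, a representative of $\log g$ is an actual family of
K\"ahler potentials for small $s$. Hence the three identities at the beginning
of Section~\ref{se:res}, and with them Lemma~\ref{le:T}, hold over $B$. So does
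Stokes' theorem.

Every $\db$-closed $(p,q-1)$-form on $X$ has a $\db$-closed extension over
$B$. Indeed, exact forms extend, and cohomology classes extend because
$\beta^{q-1}_s$ is surjective by (G2). Let $\Phi$ be a $\db$-closed
representative of the section, and suppose that $\db^*\Phi\in\fb^k\cA$ for
some $k\geq0$. This form is orthogonal to all $\db$-closed forms over $B$. So
its leading coefficients are orthogonal to $\ker\db$ on $X$, and thus lie in
the image of $\db^*\db$. Adding $\db\chi$ to $\Phi$ for a suitable
$\chi\in\fb^k\cA$ raises $k$ by one. After three steps we obtain $\psi$.

For uniqueness, let $\db^*\db\chi=0$ with $\chi\in\fb^k\cA$. The leading
coefficients of $\chi$ are $\db$-closed. Subtracting their closed extensions,
multiplied by the corresponding monomials, raises $k$ without changing
$\db\chi$. Hence $\db\chi=0$.

Finally $T\psi=0$. Since $T$ commutes with $D^2$, also $T(\omega\we\psi)=0$.
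On forms of type $(p+1,q+1)$ we have $T=\Box-m=\Box_\pt+m$, which is injective
on $X$ for either sign of $m$. Looking at leading coefficients, we get
$\omega\we\psi=0$. So $*\psi$ is a constant multiple of $\psi$, and
$\db^*\psi=0$ means $\pt\psi=0$.
\end{proof}

The products $\la\psi,\psi'\ra=Q(\psi,\psi')\in B$ are now defined, and the
curvature is obtained from them by the usual formula. By uniqueness they are
the ordinary Taylor expansions whenever the double point lies in a smooth
base.

It remains to keep track of orders. A derivative $\pt_s$ or $L_v$ of an object
over $B$ is defined over $B/(s)$, and a derivative $\pt_{\bar s}$ or
$L_{\bar v}$ is defined over $B/(\bar s)$. Mixed second derivatives are
defined on $X$. In this sense the local computations of Lemma~\ref{le:lie}
hold unchanged. So does the proof of Lemma~\ref{le:hol}, with $\chi$ supplied
by Lemma~\ref{le:jet}. Thus \eqref{eq:first1} holds over $B/(\bar s)$ and may
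be differentiated with respect to $s$, while \eqref{eq:first2} holds over
$B/(s)$ and may be differentiated with respect to $\bar s$. This gives
\eqref{eq:second} at $s=0$. Proposition~\ref{pr:ke} holds on $X$, because its
proof differentiates the K\"ahler-Einstein equation at most once in $s$ and
once in $\bar s$. The rest of Section~\ref{ss:smooth} takes place on $X$
alone. This completes the proof of Theorem~\ref{th}.\qed

\end{document}
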